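\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathfrak X}
\newcommand{\G}{\mathcal G}
\numberwithin{equation}{section}

\begin{document}

\title[The Kuramoto--Sivashinsky equation in every dimension]
{Global weak solutions and non-uniqueness for the Kuramoto--Sivashinsky
equation in every dimension $d\ge2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Kuramoto--Sivashinsky equation on a flat torus of arbitrary size
and dimension $d\ge2$. Every datum in $L^r$, $r>d/2$, is shown to have
infinitely many global weak solutions, smooth outside a closed set of times of
Hausdorff dimension zero. The exponent $d/2$ cannot be lowered. For $d\ge6$
we also construct global solutions of bounded energy; such solutions are
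unique for $d\le5$ and not unique for $d\ge6$. Smooth strict subsolutions can
be approximated by weak solutions in $C_tL^p_x$ when $p<\min\{d/2,3\}$, and
this threshold is sharp. The proofs rest on relaxing the equation to a
differential inequality and on a convex integration scheme whose concentrated
perturbations preserve the sign of the defect.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the initial value problem for the Kuramoto--Sivashinsky
equation
\begin{equation}\label{ks}
\begin{cases}
u_t+\Delta^2u+\Delta u+|\nabla u|^2=0&\text{in }(0,T)\times\T^d,\\
u=u_0&\text{on }\{0\}\times\T^d.
\end{cases}
\end{equation}
Here $\T^d=\prod_{i=1}^d\R/L_i\Z$ with arbitrary periods $L_i>0$, and $u$ is
real valued. The customary factor $\frac12$ in the nonlinearity has been
removed by rescaling $u$. The equation models phase turbulence and unstable
flame fronts \cite{KT,Si}.

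For $d=1$, problem \eqref{ks} is globally well posed \cite{NST,Ta}, because
the nonlinearity drops out of the balance of the \emph{energy}
$\|\nabla u\|_{L^2}^2$. For $d\ge2$, it contributes a multiple of
$\int\Delta u\,|\nabla u|^2dx$ to that balance, and there is no maximum
principle. Global existence for general data has therefore been a
long-standing problem. In contrast with the Navier--Stokes equations, the
energy method does not even produce weak solutions.

Global solutions have been obtained on thin domains under restrictions on the
data \cite{ST,KM}, for small data with at most one growing mode in each
direction \cite{AM1,AM2}, and after adding a strong advection term
\cite{FM,CDFM}. Regularity criteria are given in \cite{LRY}; see also
\cite{BBT,GMP} for related equations and other boundary conditions. We know of
no published result that gives global solutions of \eqref{ks}, weak or strong,
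for all smooth data in a dimension $d\ge2$, or that disproves uniqueness of
weak solutions.

We use the natural class in which the equation makes sense in distributions.
A function $u\in C([a,b];L^1(\T^d))$ with
$\nabla u\in L^2((a,b)\times\T^d)$ is a \emph{weak solution} on $[a,b]$ if
\begin{equation}\label{weak}
\int u\zeta\,dx\,\Big|_{t=t_1}^{t=t_2}
=\int_{t_1}^{t_2}\!\!\int
\big(u(\zeta_t-\Delta^2\zeta-\Delta\zeta)-|\nabla u|^2\zeta\big)\,dxdt
\end{equation}
for all smooth $\zeta$ and all $a\le t_1\le t_2\le b$. It is \emph{global} if
it is a weak solution on $[0,b]$ for every $b>0$. Weak solutions on adjacent
intervals can be joined if they agree at the common endpoint. The choice
$\zeta=1$ gives
\begin{equation}\label{mass}
\int_a^b\!\!\int|\nabla u|^2\,dxdt=\int u(a)\,dx-\int u(b)\,dx.
\end{equation}

Our purpose is to prove global existence of weak solutions in every dimension,
and to locate the thresholds at which their uniqueness and compactness fail.
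We relax the equation to the inequality
$u_t+\Delta^2u+\Delta u+|\nabla u|^2<0$, which any smooth function satisfies
on a compact time interval after subtraction of a large multiple of $t$. The
defect in the inequality is then removed by convex integration.

The general scheme of passing from strict subsolutions to solutions is that of
\cite{DS,Wi} for the Euler equations and of \cite{Zh,KY} for forward-backward
diffusion. As in \cite{KY}, we patch the result to classical solutions and
monitor the construction by an integral gauge. Concentrated perturbations were
used to overcome dissipation in \cite{BV}. The concentration of the error in
time is from \cite{BCV,CL}, and \cite{CL} proves sharpness of a
Prodi--Serrin condition for the Navier--Stokes equations.

Those constructions treat the dissipation as a small error. Here the linear
part of the perturbation is instead made to dominate its nonlinear part
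\emph{pointwise}. This keeps the defect positive, which is necessary because
$|\nabla u|^2$ can only cancel defects of one sign. The mechanism is related
to singular solutions of second order semilinear equations
\cite{NS,Pa,BSW} and to the strange term of \cite{CM}. It needs neither a
comparison principle nor a Cole--Hopf transformation.

The results are stated and discussed in Section \ref{sec:main}. Section
\ref{sec:prelim} contains the local theory, the short proofs of the
non-existence, uniqueness and compactness theorems, and the two lemmas on
subsolutions that drive the construction. Subsolutions are approximated by
solutions in Section \ref{sec:approx}, and global solutions are built in
Section \ref{sec:global}. Section \ref{sec:pert} proves the key perturbation
lemma, Lemma \ref{lem:pert}.

\section{Statement of main results}\label{sec:main}

We first fix notation. We write $L^p=L^p(\T^d)$ with norm $\|\cdot\|_p$, and
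$\nabla$ always denotes the spatial gradient. We put
\[
A=\Delta^2+\Delta,\qquad p_d=\min\{d/2,\,3\}.
\]
The \emph{defect} of a smooth function $u$ is
\[
R[u]=-u_t-Au-|\nabla u|^2.
\]
A \emph{strict subsolution} on $[a,b]$ is a function
$u\in C^\infty([a,b]\times\T^d)$ with $R[u]>0$ everywhere. A weak solution is
\emph{almost smooth} if it is $C^\infty$ in space-time outside
$\Sigma\times\T^d$, for a closed set of times $\Sigma$ of Hausdorff dimension
zero.

\subsection{Global existence}

For $d\ge2$ and $u_0\in L^r$, $d/2<r<\infty$, let $v$ be the local solution of
\eqref{ks} given by Lemma \ref{lem:local}. It is smooth on a maximal interval
$(0,T_*)$, where $0<T_*\le\infty$.

\begin{thm}[Global weak solutions]\label{thm:global}
Let $d\ge2$, $d/2<r<\infty$ and $u_0\in L^r$. Let $0<t_0<T_*$ and $t_1>t_0$.
Then \eqref{ks} has infinitely many global weak solutions $u$ such that
\begin{itemize}
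\item[(1)] $u=v$ on $[0,t_0]$, and $u$ is constant for $t\ge t_1$;
\item[(2)] $u$ is almost smooth;
\item[(3)] $\nabla u\in L^q(0,\infty;L^p)$ for all $p,q\in[1,\infty]$ with
$\frac2p+\frac4q>3$.
\end{itemize}
If $d\ge3$, the same statement holds with \textup{(3)} replaced by
\begin{itemize}
\item[(3$'$)] $u\in C([0,\infty);L^p)$ for all $1\le p<p_d$.
\end{itemize}
\end{thm}

\begin{thm}[Global solutions of bounded energy]\label{thm:energy}
Let $d\ge6$, and assume in addition that $u_0\in H^1$. Then \eqref{ks} has
infinitely many global weak solutions that satisfy \textup{(1)},
\textup{(3$'$)} and $\nabla u\in L^\infty(0,\infty;L^2)$.
\end{thm}

The hypothesis on the data cannot be essentially weakened.

\begin{thm}[Non-existence for rougher data]\label{thm:non}
If $1\le r<d/2$, there is a datum $u_0\in L^r$ for which \eqref{ks} has no
weak solution on any interval $[0,T]$. If $d\ge7$, there is such a datum in
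$H^1$.
\end{thm}

\subsection{Approximation of subsolutions}

On an interval $[a,b]$ we consider three cases, each with a Fr\'echet space
$\X$ carrying the evident family of norms.
\begin{itemize}
\item[(A)] $d\ge2$, and $\X$ consists of the $u\in C([a,b];L^1)$ with
$\nabla u\in L^q(a,b;L^p)$ for all $p,q\in[1,\infty]$ such that
$\frac2p+\frac4q>3$.
\item[(B)] $d\ge3$, and $\X=\bigcap_{1\le p<p_d}C([a,b];L^p)$.
\item[(C)] $d\ge6$, and $\X$ is as in (B).
\end{itemize}

\begin{thm}[$h$-principle]\label{thm:approx}
Let $\bar u$ be a strict subsolution on $[a,b]$. In each of the three cases,
every neighborhood of $\bar u$ in $\X$ contains infinitely many weak solutions
$u$ such that
\begin{itemize}
\item[(1)] $u(a)=\bar u(a)$ and $u(b)=\bar u(b)$;
\item[(2)] in cases \textup{(A)} and \textup{(B)}, $u$ is almost smooth;
\item[(3)] in case \textup{(C)},
$\|\nabla u(t)\|_2^2=-\int\bar u_t(t,x)\,dx$ for a.e.\ $t\in(a,b)$.
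\end{itemize}
\end{thm}

\subsection{Uniqueness and compactness}

The next two results show that the exponents above are the right ones.

\begin{thm}[Uniqueness]\label{thm:unique}
Let $d\ge1$. For each datum there is at most one weak solution on $[0,T]$ that
satisfies one of the following conditions, where $p,q\in[1,\infty]$:
\begin{itemize}
\item[(a)] $\nabla u\in L^q(0,T;L^p)$ for some $p,q$ with
$\frac dp+\frac4q<3$;
\item[(b)] $u\in L^\infty(0,T;L^p)$ for some $p>d/2$.
\end{itemize}
\end{thm}

\begin{thm}[Compactness]\label{thm:compact}
Let $p>3$. If weak solutions $u_n$ converge to $u$ in $C([0,T];L^p)$, then
$\nabla u_n\to\nabla u$ in $L^2((0,T)\times\T^d)$, and $u$ is a weak solution.
\end{thm}

\subsection{Remarks}

\begin{itemize}
\item (\emph{Critical dimensions}) Weak solutions with smooth data are unique
if and only if $d=1$: for $d=1$, condition (b) holds with $p=1$. Those of
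bounded energy are unique if and only if $d\le5$, by (a) and Theorem
\ref{thm:energy}. For $d=2$ and $d=6$ respectively, these classes are
invariant under the scaling $u\mapsto\lambda^2u(\lambda^4t,\lambda x)$ of
$u_t+\Delta^2u+|\nabla u|^2=0$.

\item (\emph{Sharp exponents}) Up to endpoints, condition (a) is optimal for
all $p$ when $d=2$, and for $p=\infty$ in every dimension $d\ge2$. Condition
(b) is optimal for $2\le d\le6$. In every dimension $d\ge2$, Theorem
\ref{thm:approx} fails in $C([a,b];L^p)$ for $p>p_d$, by Theorem
\ref{thm:unique} if $p>d/2$ and by Theorem \ref{thm:compact} if $p>3$.

\item (\emph{Prescribed behavior}) The flat final state in Theorem
\ref{thm:global} is only a convenient choice. For any smooth $f$ on
$[a,b]\times\T^d$, the function $f-Mt$ is a strict subsolution for large $M$.
So weak solutions can follow any smooth motion of the front, up to a vertical
drift. For $d\ge6$, taking $\bar u$ independent of $x$ shows that any smooth
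positive function on $[a,b]$ is the energy of a weak solution at almost every
time.

\item (\emph{What is not proved}) We do not decide whether $T_*=\infty$. Our
solutions leave the classical one at time $t_0$, whether or not it later blows
up. We also leave open uniqueness in $C_tL^p_x$ for $p_d\le p\le d/2$ when
$d\ge3$.
\end{itemize}

\section{Preliminaries and short proofs}\label{sec:prelim}

\subsection{Local solutions}

Let $G(t,x)$ be the kernel of $e^{-tA}$ on $\T^d$, and let $|x|$ denote the
distance to $0$. Rescaling the kernel on $\R^d$ and periodizing give, for
$0<t\le1$ and all integers $m,N\ge0$, the standard bound
\begin{equation}\label{kernel}
|\nabla^mG(t,x)|\le Ct^{-(d+m)/4}\big(1+t^{-1/4}|x|\big)^{-N}.
\end{equation}
Consequently
\begin{equation}\label{smoothing}
\|\nabla^me^{-tA}f\|_p\le Ct^{-\frac m4-\frac d4(\frac1r-\frac1p)}\|f\|_r
\qquad(1\le r\le p\le\infty).
\end{equation}
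Testing \eqref{weak} with Fourier modes shows that every weak solution obeys
\begin{equation}\label{duhamel}
u(t)=e^{-tA}u_0-\int_0^te^{-(t-s)A}|\nabla u(s)|^2\,ds.
\end{equation}
The following lemma is routine.

\begin{lem}\label{lem:local}
Let $d\ge2$, $d/2<r<\infty$ and $u_0\in L^r$. For some $T>0$, problem
\eqref{ks} has a weak solution $v\in C([0,T];L^r)$, smooth for $t>0$, with
\begin{equation}\label{local}
\|\nabla v(t)\|_p\le Ct^{-\frac14-\frac d4(\frac1r-\frac1p)_+}
\qquad(1\le p\le\infty).
\end{equation}
If also $u_0\in H^1$, then $\nabla v\in L^\infty(0,T;L^2)$.
\end{lem}

\begin{proof}
Put $\mu=\frac14+\frac d{8r}<\frac12$. We have
$\int_0^t(t-s)^{-\mu}s^{-2\mu}ds=Ct^{-\mu}t^{1-2\mu}$. Hence, by
\eqref{smoothing}, the map in \eqref{duhamel} acts on gradients as a
contraction of a ball for the norm $\sup_{t\le T}t^\mu\|\nabla v(t)\|_{2r}$,
if $T$ is small. Its fixed point has $|\nabla v|^2\in L^1(0,T;L^r)$, so
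$v\in C([0,T];L^r)$.

Formula \eqref{duhamel} now gives \eqref{local} for $p=r$. The same formula,
started at time $t/2$, gives it for $p=\infty$. The other cases follow from
H\"older's inequality, and smoothness follows by the usual bootstrap. Finally,
the $L^2$ norm of the gradient of the integral in \eqref{duhamel} is at most
\[
C\int_0^t(t-s)^{-\mu}\|\nabla v\|_{2r}\|\nabla v\|_2\,ds
\le CT^{1-2\mu}\sup_{s\le T}\|\nabla v(s)\|_2.
\]
Thus the gradients of the Picard iterates are bounded in $L^\infty(0,T;L^2)$
if $u_0\in H^1$ and $T$ is small.
\end{proof}

\subsection{Proof of Theorems \ref{thm:non}, \ref{thm:unique} and
\ref{thm:compact}}

\begin{proof}[Proof of Theorem \ref{thm:non}]
We use the test function method; compare \cite{BP,GMP}. Take
$0\le\eta\in C_c^\infty(B_1)$ with $\int\eta^6=1$. For small $\epsilon$ and
$t$, put
\[
s(t)=(\epsilon^4+t)^{1/4},\qquad \zeta(t,x)=s^{-d}\eta^6(x/s).
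\]
Then $\zeta_t-A\zeta=-\operatorname{div}Y$ with
$Y=(s'/s)x\zeta+\nabla\Delta\zeta+\nabla\zeta$. Derivatives of $\eta^6$ of
order at most three are bounded by $C\eta^3$. Therefore
$\int_{\{\zeta>0\}}|Y|^2/\zeta\,dx\le Cs^{-6}$, and $Y=0$ where $\zeta=0$.

If $u$ is a weak solution on a short interval $[0,T]$, then
\[
\int u\zeta\,dx\,\Big|_0^T
=\int_0^T\!\!\int\big(\nabla u\cdot Y-|\nabla u|^2\zeta\big)\,dxdt
\le C\int_0^Ts^{-6}dt\le C\epsilon^{-2}.
\]
Since $\zeta(T,\cdot)$ is bounded uniformly in $\epsilon$, it follows that
$\int u_0\,\zeta(0,\cdot)\,dx\ge-C\epsilon^{-2}$ as $\epsilon\to0$. This fails
if $u_0=-|x|^{-\alpha}$ near $0$, with $2<\alpha<d$. If such a datum is smooth
elsewhere, it belongs to $L^r$ for $\alpha<d/r$ and to $H^1$ for
$\alpha<d/2-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
For $0<\tau\le1$, extend $\nabla u$ by zero beyond $T$ and put
\[
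\kappa_u(\tau)=\sup_{s,y}\int_s^{s+\tau}\!\!\int
|\nabla G(t-s,x-y)|\,|\nabla u(t,x)|\,dxdt.
\]
We claim that $\kappa_u(\tau)\to0$ as $\tau\to0$. Under (a), this follows from
H\"older's inequality, because $\|\nabla G(t)\|_{p'}\le Ct^{-1/4-d/(4p)}$
belongs to $L^{q'}(0,1)$ and $q'<\infty$.

Under (b), test \eqref{weak} with a nonnegative spatial cutoff at scale
$\sigma$. For any ball $B$ of radius $\sigma\le C$ and any interval $I$ of
length at most $\sigma^4$, this gives
\[
\int_I\int_B|\nabla u|^2\,dxdt\le C\sigma^{d-d/p}.
\]
By \eqref{kernel} and the Cauchy--Schwarz inequality, the region where
$(t-s)^{1/4}+|x-y|\in(\sigma/2,\sigma]$ contributes at most
$C\sigma^{-1-d/(2p)}\min\{\sigma^2,\tau^{1/2}\}$ to $\kappa_u(\tau)$. The sum
over dyadic $\sigma$ is at most $C\tau^{(1-d/(2p))/4}$, and the claim follows.

Now let $u_1,u_2$ be two solutions as in the theorem, and set
$h=|\nabla u_1|^2-|\nabla u_2|^2\in L^1$. By \eqref{duhamel},
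\[
|h(t)|\le\big(|\nabla u_1(t)|+|\nabla u_2(t)|\big)
\int_0^t|\nabla G(t-s)|*|h(s)|\,ds.
\]
Fubini's theorem yields
\[
\int_0^\tau\|h\|_1dt\le
\big(\kappa_{u_1}(\tau)+\kappa_{u_2}(\tau)\big)\int_0^\tau\|h\|_1dt.
\]
For small $\tau$ we get $h=0$, and so $u_1=u_2$, on $[0,\tau]$. We repeat the
argument with the same $\tau$ until we reach $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
We may assume $p<\infty$. By \eqref{mass}, $|\nabla u_n|^2$ is bounded in
$L^1_{t,x}$. Let $P_N$ be a smooth Littlewood--Paley projection to spatial
frequencies of dyadic size $N$. For large $N$, the norm of $e^{-tA}P_N$ on
$L^1$ is at most $Ce^{-ctN^4}$. Hence \eqref{duhamel} gives
$\|P_Nu_n\|_{L^1_{t,x}}\le CN^{-4}$. Interpolating with the bound in
$L^p_{t,x}$, we obtain
\[
\|\nabla P_Nu_n\|_{L^2_{t,x}}\le CN^{1-4\theta},\qquad
\theta=\frac{p-2}{2p-2}>\frac14.
\]
So the high frequencies of $\nabla u_n$ are uniformly small in $L^2_{t,x}$.
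The low frequencies converge by assumption. We can therefore pass to the limit
in \eqref{weak}.
\end{proof}

\subsection{Concentration of the defect in time}

The first of our two operations on subsolutions confines the defect to short
time intervals without changing its sign.

\begin{lem}\label{lem:conc}
Let $u$ be a strict subsolution on $[a,b]$. Let $N$ be large, and put
$\tau=(b-a)/N$ and $s_i=a+i\tau$. For every $\delta\in(0,\tau)$ there is a
continuous function $\tilde u$ on $[a,b]\times\T^d$ such that
\begin{itemize}
\item[(a)] $\tilde u(s_i)=u(s_i)$ for all $i$;
\item[(b)] $\tilde u$ is a smooth solution on $[s_i,s_{i+1}-\delta]$ and a
strict subsolution on $[s_{i+1}-\delta,s_{i+1}]$;
\item[(c)] $|\tilde u-u|+|\nabla\tilde u-\nabla u|\le C\tau$, with $C$
independent of $N$ and $\delta$.
\end{itemize}
\end{lem}

\begin{proof}
Let $v_i$ be the classical solution with $v_i(s_i)=u(s_i)$. These data are
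bounded in every $C^m$. So, for large $N$, $v_i$ exists on $[s_i,s_{i+1}]$ and
each of its derivatives is bounded independently of $i$ and $N$. The
difference $z=v_i-u$ satisfies $z(s_i)=0$ and
$z_t(s_i)=R[u](s_i)\ge\min R[u]>0$. Thus, for large $N$, we have $z>0$ and
$|z|+|\nabla z|\le C\tau$ on $(s_i,s_{i+1}]$.

On $[s_i,s_{i+1}]$ put $\tilde u=u+\eta z$, where
$\eta(t)=\min\{1,(s_{i+1}-t)/\delta\}$. Since $R[v_i]=0$,
\[
R[\tilde u]=(1-\eta)R[u]+\eta(1-\eta)|\nabla z|^2-\eta'z.
\]
This vanishes on $[s_i,s_{i+1}-\delta]$ and is at least $z/\delta>0$ on
$[s_{i+1}-\delta,s_{i+1}]$.
\end{proof}

\subsection{The perturbation lemma}

The second operation converts a fixed fraction of the defect into energy.

\begin{lem}\label{lem:pert}
There is $c_*=c_*(d)\in(0,1)$ with the following property. Let $u$ be a strict
subsolution on $[a,b]$. In each of the cases \textup{(A)}, \textup{(B)},
\textup{(C)}, every neighborhood of $0$ in $\X$ contains a function
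$w\in C_c^\infty((a,b)\times\T^d)$ such that
\begin{itemize}
\item[(a)] $u+w$ is a strict subsolution;
\item[(b)] $\iint|\nabla w|^2\,dxdt\ge c_*\iint R[u]\,dxdt$;
\item[(c)] in case \textup{(C)}, $\int w(t,x)\,dx=0$ for every $t$.
\end{itemize}
\end{lem}

Its proof is deferred to Section \ref{sec:pert}.

\section{Approximation of subsolutions by solutions}\label{sec:approx}

We prove Theorem \ref{thm:approx} in several steps. Fix one of the three
cases, a complete translation invariant metric on $\X$, and $\epsilon>0$.

\subsection*{Admissible class and gauge}

Call a continuous function $u$ on $[a,b]\times\T^d$ \emph{admissible} if it
equals $\bar u$ at $t=a$ and $t=b$, and if $[a,b]$ can be divided into
finitely many closed intervals on each of which $u$ is either a smooth
solution or a strict subsolution. Intervals of the second kind are called
\emph{active}, and we require that there be at least one. In case (C), we
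require further that $[a,b]$ be a single active interval and that
$\int u(t)\,dx=\int\bar u(t)\,dx$ for all $t$.

The \emph{gauge} of an admissible function is
\begin{equation}\label{gauge}
\G(u)=\iint R[u]\,dxdt
=\int\big(\bar u(a)-\bar u(b)\big)\,dx-\iint|\nabla u|^2\,dxdt>0.
\end{equation}
Since $R[u]\ge0$, it is the $L^1$ norm of the defect.

\subsection*{Iteration}

Let $u^{(0)}=\bar u$, and suppose that $u^{(n)}$ is admissible. Apply Lemma
\ref{lem:pert} on each active interval, and let $w$ be the sum of the
perturbations. Then $u^{(n)}+w$ is admissible,
$\iint|\nabla w|^2\ge c_*\G(u^{(n)})$, and by \eqref{gauge},
\[
0<\G(u^{(n)}+w)=\G(u^{(n)})-\iint|\nabla w|^2+2\iint w\,\Delta u^{(n)}.
\]
The last term is as small as we wish, since $w$ can be taken arbitrarily small
in $\X\subset C([a,b];L^1)$.

In case (C), put $u^{(n+1)}=u^{(n)}+w$. In cases (A) and (B), obtain
$u^{(n+1)}$ by applying Lemma \ref{lem:conc} to $u^{(n)}+w$ on each active
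interval. For large $N$, this changes the function arbitrarily little in $\X$
and its gradient arbitrarily little in $L^2_{t,x}$, uniformly in $\delta$. We
can thus arrange that
\begin{equation}\label{iter}
\begin{gathered}
\operatorname{dist}_{\X}(u^{(n+1)},u^{(n)})\le2^{-n-1}\epsilon,\qquad
\G(u^{(n+1)})\le(1-c_*/2)\,\G(u^{(n)}),\\
\iint|\nabla u^{(n+1)}-\nabla u^{(n)}|^2\le2\,\G(u^{(n)}).
\end{gathered}
\end{equation}
In cases (A) and (B), we then choose $\delta$ so small that the active
intervals $I$ of $u^{(n+1)}$ satisfy
\begin{equation}\label{cover}
\sum_I|I|^{1/(n+1)}\le2^{-n}.
\end{equation}

\subsection*{Passage to the limit}

By \eqref{iter}, $u^{(n)}$ converges in $\X$ to a function $u$ within distance
$\epsilon$ of $\bar u$. The gauges decay geometrically. So
$\nabla u^{(n)}\to\nabla u$ in $L^2_{t,x}$, and $R[u^{(n)}]\to0$ in
$L^1_{t,x}$. Each $u^{(n)}$ satisfies \eqref{weak} with the extra term
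$-\iint R[u^{(n)}]\zeta$ on the right. Hence $u$ is a weak solution, and (1)
holds.

In cases (A) and (B), later steps do not change $u^{(n)}$ outside its active
intervals. So, for every $n$, the closed set of times near which $u$ is not
smooth is covered by the intervals in \eqref{cover} and finitely many points.
This set has Hausdorff dimension zero, which proves (2).

In case (C), we have $\int u(t)\,dx=\int\bar u(t)\,dx$ for all $t$. Applying
\eqref{mass} on subintervals gives (3).

\subsection*{Infinitely many solutions}

As $\epsilon\to0$, the solutions just constructed converge to $\bar u$, which
is not a solution. Every neighborhood of $\bar u$ therefore contains
infinitely many of them. This proves Theorem \ref{thm:approx}.

\section{Construction of global solutions}\label{sec:global}

We prove Theorems \ref{thm:global} and \ref{thm:energy} together.

\subsection*{Setup and subsolution}

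The function $v(t_0,\cdot)$ is smooth. On $[t_0,t_1]$ put
\[
\bar u(t,x)=\frac{t_1-t}{t_1-t_0}\,v(t_0,x)-M(t-t_0).
\]
The last term adds $M$ to the defect, so $\bar u$ is a strict subsolution for
large $M$. Moreover, $\bar u(t_0)=v(t_0)$ and $\bar u(t_1)$ is constant.

\subsection*{Solutions by patching}

Define $u=v$ on $[0,t_0]$ and $u=\bar u(t_1)$ on $[t_1,\infty)$. On
$[t_0,t_1]$, let $u$ be any of the solutions given by Theorem
\ref{thm:approx}. The three pieces agree at $t_0$ and $t_1$. We thus obtain
infinitely many global weak solutions with property (1).

In case (A) they satisfy (2) and (3). Only the integrability near $t=0$ needs
to be checked. It follows from \eqref{local}, because
\[
\frac14+\frac d4\Big(\frac1r-\frac1p\Big)_+\le\frac34-\frac1{2p}<\frac1q.
\]
In case (B) they satisfy (2) and (3$'$), since $p_d<r$. This proves Theorem
\ref{thm:global}.

In case (C) they satisfy (3$'$). If $u_0\in H^1$, their energy is bounded on
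$[0,t_0]$ by Lemma \ref{lem:local}, is bounded on $[t_0,t_1]$ by Theorem
\ref{thm:approx}(3), and vanishes afterwards. This proves Theorem
\ref{thm:energy}.

\section{Proof of the perturbation lemma}\label{sec:pert}

The perturbation is made of many copies of one profile, which depends only on
some of the variables. These variables $z$, a model operator $L_0$ and a
homogeneous dimension $D$ are chosen as follows:
\[
\begin{array}{c|c|c|c}
\text{case}&z&L_0&D\\ \hline
\text{(A)}&(t,x_1,x_2)&\partial_t+\Delta^2&6\\
\text{(B)}&(t,x_1,\dots,x_d)&\partial_t+\Delta^2&d+4\\
\text{(C)}&(x_1,\dots,x_6)&\Delta^2&6
\end{array}
\]
Let $y\in\R^k$ be the spatial part of $z$. In cases (A) and (B), put
\[
\delta_sz=(s^4t,sy),\qquad\rho(z)=\max\{|t|^{1/4},|y|\}.
\]
In case (C), put $\delta_sz=sy$ and $\rho(z)=|y|$. In all cases $D\ge6$, the
set $\{\rho<s\}$ has measure $cs^D$, and $L_0$ has a fundamental solution
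$\Gamma$ that is smooth off the origin and satisfies
$\Gamma\circ\delta_s=s^{4-D}\Gamma$. It is the biharmonic heat kernel in cases
(A) and (B), and a multiple of $|y|^{-2}$ in case (C). We do not use any sign
property of $\Gamma$.

In Steps 1 and 2, all constants depend only on $d$.

\subsection*{Step 1: The profile}

Fix $\psi\in C_c^\infty(\{\rho<2\})$ with $0\le\psi\le1$ and $\psi=1$ on
$\{\rho\le1\}$. The function $\Phi=\Gamma*\psi$ is smooth, and by homogeneity,
\[
|\nabla^m\Phi|\le C(1+\rho)^{4-D-m}\qquad(0\le m\le3).
\]
For a large integer $J$, put
\[
S=\sum_{j=0}^J2^{(D-6)j},\qquad
b_j=\frac{2^{(D-6)j}}S+2^{-j/2},\qquad
\varrho=\rho+2^{-J}.
\]
Then $\sum_{j=0}^Jb_j\le5$. Since $D\ge6$, we have $S\to\infty$ as
$J\to\infty$. Define
\[
g=\sum_{j=0}^Jb_j2^{Dj}\,\psi\circ\delta_{2^j},\qquad
V=\sum_{j=0}^Jb_j2^{(D-4)j}\,\Phi\circ\delta_{2^j},\qquad
W=\psi V.
\]
Thus $L_0V=g\ge0$, and $W$ is smooth with support in $\{\rho<2\}$. The $j$th
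term of $\nabla^mV$ is bounded by $Cb_j(2^{-j}+\rho)^{4-D-m}$. Therefore
\begin{equation}\label{upper}
|\nabla^mV|+|\nabla^mW|\le C_1\varrho^{4-D-m}\qquad(0\le m\le3).
\end{equation}
In cases (A) and (B), the norms $\|\Gamma(t,\cdot)\|_{L^1(\R^k)}$, and hence
$\|\Phi(t,\cdot)\|_{L^1(\R^k)}$, are bounded in $t$. As $D-4=k$ in these
cases, we also get
\begin{equation}\label{Lone}
\sup_t\|W(t,\cdot)\|_{L^1(\R^k)}\le C.
\end{equation}

We claim that, for some $c_0,C_0>0$,
\begin{equation}\label{super}
L_0W\ge c_0\big(S^{-1}\varrho^{6-2D}+\varrho^{1/2-D}\big)-C_0
\qquad\text{on }\{\rho<2\}.
\end{equation}
If $\rho(z)\le1$, let $j\le J$ be the largest index with $\rho(z)\le2^{-j}$.
Then $2^{-j-1}\le\varrho(z)\le2^{-j+1}$, and
\[
L_0W(z)=g(z)\ge b_j2^{Dj}=S^{-1}2^{(2D-6)j}+2^{(D-1/2)j}.
\]
If $1<\rho(z)<2$, then $L_0W-\psi g$ involves only $V$ and its spatial
derivatives of order at most three, so it is bounded by \eqref{upper}. The
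bracket in \eqref{super} is at most $2$ there. This proves the claim.

\subsection*{Step 2: Energy of the profile}

We show that, for large $J$,
\begin{equation}\label{lower}
\int|\nabla W|^2\,dz\ge cS.
\end{equation}
Let $j\le J$ be an index with $\sum_{i=j}^Jb_i\ge\frac12$. Put $s=2^{-j}$ and
$\zeta=\psi\circ\delta_{1/s}$. Since $g\ge0$ and $\zeta=1$ on
$\{\rho\le s\}$,
\[
c\le\int g\zeta\,dz=\int V\,L_0^*\zeta\,dz
\le Cs^{-4}\int_{\{\rho<2s\}}|V|\,dz.
\]
Let $K\ge4$, and let $e$ be a spatial unit vector. For $\rho(z)<2s$, we have
$|V(z+Kse)|\le C(Ks)^{4-D}$ by \eqref{upper}. Integrating $\nabla V$ along the
segment from $z$ to $z+Kse$, we deduce that
\[
c\le CK^{4-D}+CKs^{-3}\int_{\{\rho<(K+2)s\}}|\nabla V|\,dz.
\]
Fix $K$ so large that the first term on the right is at most $c/2$. By
\eqref{upper}, $\int_{\{\rho<\gamma s\}}|\nabla V|\le C\gamma^3s^3$. So, for a
small fixed $\gamma>0$, the integral of $|\nabla V|$ over
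$\{\gamma s\le\rho<(K+2)s\}$ is at least $c's^3$. The Cauchy--Schwarz
inequality gives
\begin{equation}\label{shell}
\int_{\{\gamma s\le\rho<(K+2)s\}}|\nabla V|^2\,dz\ge c''s^{6-D}.
\end{equation}
On this shell $V=W$, provided that $j\ge j_0:=\log_2(K+2)$.

If $D=6$, then $S=J+1$, and \eqref{shell} applies to all $j$ with
$j_0\le j\le J/2$. The shells have bounded overlap, so summation yields
\eqref{lower}. If $D>6$, then $2^{(D-6)J}\ge S/2$, and \eqref{shell} with
$j=J$ yields \eqref{lower}.

\subsection*{Step 3: Perturbation in one box}

Let $B$ be a coordinate box compactly contained in $(a,b)\times\T^d$. Define
$\beta>0$ and $\ell>0$ by
\begin{equation}\label{param}
2C_0\beta=\min_{\bar B}R[u],\qquad 3C_1^2\beta\ell^6S=c_0.
\end{equation}
Thus $\beta$ is fixed and $\ell\to0$ as $J\to\infty$. From now on, $C$ may
depend on $u$, on $B$ and on Lebesgue exponents, but not on $J$.

In cases (A) and (B), we use the centers
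\[
z_{n,i}=\big(32\ell^4(i+\sigma_n),\,4\ell n\big),\qquad n\in\Z^k,\ i\in\Z,
\]
where the shifts $\sigma_n\in[0,1)$ are chosen in Step 5. In case (C), we use
the centers $4\ell n$, $n\in\Z^6$. Put
\[
\omega(z)=-\beta\ell^4\sum_{\text{centers }\hat z}
W\big(\delta_{1/\ell}(z-\hat z)\big).
\]
The \emph{cells} $\{\rho(z-\hat z)<2\ell\}$ are disjoint, and $\omega$
vanishes outside them. On each cell, we write $\varrho$ for
$\varrho(\delta_{1/\ell}(z-\hat z))$.

Let $\theta=(D-1)/(D-\frac12)<1$. Choose $\chi\in C_c^\infty(B)$ with
$0\le\chi\le1$ and $\chi=1$ on a box $B'$ of volume $|B|/2$. Replacing $\chi$
by a high power of itself, we may assume that
\begin{equation}\label{cutoff}
|\chi_t|+\sum_{m=0}^4|\nabla^m\chi|\le C\chi^\theta,\qquad
|\nabla\chi|^2\le C\chi.
\end{equation}
The perturbation in $B$ is $w_B=\chi\omega$.

By \eqref{lower} and \eqref{param}, the integral of $|\nabla\omega|^2$ over
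one cell, in the variables $z$, is
\[
\beta^2\ell^{6+D}\int|\nabla W|^2dz\ge c\beta\ell^D.
\]
There is one center per volume $c\ell^D$. Counting the cells contained in the
projection of $B'$ to the variables $z$, we obtain, for large $J$,
\begin{equation}\label{gain}
\iint|\nabla w_B|^2\,dxdt\ge c_1|B|\min_{\bar B}R[u],
\end{equation}
where $c_1\in(0,1)$ depends only on $d$.

\subsection*{Step 4: The defect stays positive}

We have
\[
R[u]-R[u+w_B]=\chi L_0\omega+|\nabla w_B|^2+E,
\]
where
\[
E=\chi_t\omega+\big(\Delta^2(\chi\omega)-\chi\Delta^2\omega\big)
+\Delta w_B+2\nabla u\cdot\nabla w_B.
\]
We estimate the three terms on a cell. First, by \eqref{super},
\[
\chi L_0\omega\le C_0\beta
-c_0\beta\chi\big(S^{-1}\varrho^{6-2D}+\varrho^{1/2-D}\big).
\]
Next, \eqref{upper} gives
$|\nabla^m\omega|\le C_1\beta\ell^{4-m}\varrho^{4-D-m}$, and $\varrho\le3$.
By \eqref{cutoff} and \eqref{param}, for small $\ell$,
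\[
|\nabla w_B|^2\le2\chi|\nabla\omega|^2+C\chi\omega^2
\le3C_1^2\beta^2\ell^6\chi\varrho^{6-2D}
=c_0\beta\chi S^{-1}\varrho^{6-2D}.
\]
Finally, each term of $E$ is linear in some $\nabla^m\omega$ with $m\le3$, and
its coefficient is bounded by $C\chi^\theta$. Hence
\[
|E|\le C\ell\chi^\theta\varrho^{1-D}
=C\ell\big(\chi\varrho^{1/2-D}\big)^\theta
\le C\ell\big(1+\chi\varrho^{1/2-D}\big).
\]
Once $C\ell\le c_0\beta$, the singular terms in the last two estimates are
absorbed by the first estimate. Using \eqref{param}, we conclude that
\begin{equation}\label{positive}
R[u+w_B]\ge R[u]-C_0\beta-C\ell\ge\tfrac14R[u]\qquad\text{in }B
\end{equation}
for large $J$.

\subsection*{Step 5: Smallness in $\X$}

We show that $w_B\to0$ in $\X$ as $J\to\infty$.

\emph{Case} (A). Take $\sigma_n=0$, so that $\omega$ is periodic in $z$. By
\eqref{Lone}, $\sup_t\|w_B(t)\|_1\le C\ell^4$. Also,
$|\nabla w_B|\le C\ell^3\varrho^{-3}$ on each cell. Hence
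\[
\|\nabla w_B\|_{L^q_tL^p_x}
\le C\ell^3\big\|\rho^{-3}\big\|_{L^q(-16,16;L^p(\R^2))}.
\]
Since $\|\rho^{-3}(t,\cdot)\|_{L^p(\R^2)}=C|t|^{(2/p-3)/4}$, the last norm is
finite when $\frac2p+\frac4q>3$.

\emph{Case} (B). Let $1<p<p_d$ and $h=2^{-J}$. Here $S$ is comparable to
$h^{2-d}$, so $h$ is comparable to $\ell^{6/(d-2)}$. By \eqref{upper},
\[
\int_{\R^d}|W(\tau,y)|^p\,dy\le CF(\tau),\qquad
F(\tau)=(|\tau|+h^4)^{-d(p-1)/4}.
\]
Let $N\le C\ell^{-d}$ be the number of indices $n$ for which the ball
$\{|y-4\ell n|<2\ell\}$ meets the spatial projection of $B$. Give these
indices the shifts $0,\frac1N,\dots,\frac{N-1}N$, in any order, and give the
others the shift $0$. At any fixed time, the rescaled times of the
corresponding cells are then spaced by $32/N$ in $[-16,16)$. Since $F$
decreases in $|\tau|$,
\[
\begin{split}
\|w_B(t)\|_p^p
&\le C\ell^{4p+d}\Big(F(0)+N\int_{-16}^{16}F\,d\tau\Big)\\
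&\le C\ell^{4p+d}h^{-d(p-1)}
+C\ell^{4p}\big(1+h^{4-d(p-1)}\big)|\log h|\\
&\le C\ell^{\frac{d+4}{d-2}(d-2p)}
+C\Big(\ell^{4p}+\ell^{\frac{d+4}{d-2}(6-2p)}\Big)|\log\ell|.
\end{split}
\]
This tends to zero uniformly in $t$, because $p<d/2$ and $p<3$.

\emph{Case} (C). Here $\omega$ is independent of $t$, and
$|\omega|\le C\ell^4\varrho^{-2}$ on each cell. For $p<3$, the function
$|y|^{-2}$ belongs to $L^p_{loc}(\R^6)$. Therefore
\begin{equation}\label{caseC}
\sup_t\big(\|w_B(t)\|_p+\|\partial_tw_B(t)\|_p\big)\le C\ell^4.
\end{equation}

\subsection*{Step 6: Conclusion}

Since $R[u]$ is continuous, there are finitely many disjoint boxes $B$ as in
Step 3 with
\[
\sum_B|B|\min_{\bar B}R[u]\ge\frac12\iint R[u]\,dxdt.
\]
Let $w=\sum_Bw_B$ with $J$ large. By Step 5, $w$ is as small in $\X$ as we
wish. By \eqref{positive}, $R[u+w]\ge\frac14R[u]$ everywhere, which gives (a).
By \eqref{gain}, (b) holds with $c_*=c_1/2$.

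In case (C), we finally subtract from $w$ its spatial mean $m(t)$, which
belongs to $C_c^\infty(a,b)$. This leaves $\nabla w$ unchanged and changes the
defect by $m'(t)$. By \eqref{caseC}, both $m$ and $m'$ tend to zero uniformly
as $J\to\infty$. So (a), (b) and the smallness in $\X$ persist, and (c) holds.
Lemma \ref{lem:pert} is proved.

\end{document}
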